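\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}[thm]{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\Eb}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\we}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

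\title{Lyapunov exponents of all real orders for the parabolic Anderson model in bounded domains of metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_tu=\Delta u+\beta u\dot W_\alpha$, with Dirichlet or Neumann conditions, in a bounded domain of a space with sub-Gaussian heat kernel estimates. We allow any spectral dimension and every noise $W_\alpha$ for which the equation is well posed, and Dirichlet domains need no regularity. We prove that the Lyapunov exponent of order $p$ exists for every real $p$, and that the exponent of order $0$ is the almost sure one. We obtain matching bounds, uniform in $p$ and $\beta$, which extend below $p=2$ to fractional and negative orders, together with exact asymptotics for high moments and for weak noise. For log-correlated or smoother noises, a Dirichlet boundary changes the order of magnitude of the exponents with $p<1$. On unbounded spaces we get matching bounds for all $p\ge0$.
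\end{abstract}

\tableofcontents

\section{Introduction}

The large time behavior of the parabolic Anderson model is summarized by its Lyapunov exponents. Exponents of order $p>1$ measure the rare high peaks of the solution. The exponent of order $0$ describes the typical solution and is the free energy of a directed polymer. Negative orders measure the cost of an abnormally small solution. On fractals and general metric measure spaces, the available results concern the orders $p\ge1$. The purpose of this paper is to treat the whole real line.

We begin with the geometric setting, which is detailed in Section~\ref{sec:prelim}. Let $(X,d,\mu)$ be a metric measure space of Hausdorff dimension $d_h$, carrying a Brownian motion with sub-Gaussian heat kernel estimates and walk dimension $d_w$. We do not assume $d_h<d_w$. Let $U$ be a bounded domain with Laplacian $\Delta$, under Dirichlet conditions (case (D)) or Neumann conditions (case (N)). We write $\lambda_1\ge0$ for the first eigenvalue of $-\Delta$ and $\Phi_1>0$ for the normalized ground state. Our model is the It\^o equation
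\begin{equation}\label{pam}
\partial_tu(t,x)=\Delta u(t,x)+\beta\,u(t,x)\,\dot W_\alpha(t,x),\qquad u(0,\cdot)=u_0,
\end{equation}
where $\beta>0$, $\alpha\ge0$, and the noise is white in time with spatial covariance $Q=(-\Delta)^{-2\alpha}$. The roughness of the noise is measured by
\[
\theta=\gamma-2\alpha,\qquad\text{where}\quad\gamma=d_h/d_w .
\]
The covariance kernel $G$ has a power singularity (or is a Dirac mass) if $\theta>0$, is logarithmic if $\theta=0$, and is bounded if $\theta<0$. Accordingly we set
\[
\Theta(\kappa)=\begin{cases}\kappa+\kappa^{1/(1-\theta)},&0<\theta<1,\\ \kappa\ln(e+\kappa),&\theta=0,\\ \kappa,&\theta<0.\end{cases}
\]

This model was introduced by Baudoin, Chen, Huang, Ouyang, Tindel and Wang \cite{BCHOTW}, for $d_h<d_w$ and inner uniform or uniform domains. They proved well-posedness and predicted that $\theta<1$ is the right condition in general. Our first statement confirms this by standard arguments, and fixes the range of parameters.

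\begin{thm}\label{th:wp}
If $\theta<1$, equation \eqref{pam} has a unique solution for every bounded $u_0$. If $\theta\ge1$ and $u_0\ge0$ is bounded and nonzero, it has no square integrable solution.
\end{thm}

The paper \cite{BCHOTW} also bounds the growth of integer moments $p\ge2$. For $\theta>0$ and large $\beta$, its upper and lower bounds agree in $\beta$ but not in $p$, and for white noise the lower bound is proved for $p=2$. For $\theta=0$ they are of order $\beta^2(\ln\beta)^2$ and $\beta^2\ln\beta$. See also \cite{HY} for p.c.f.\ fractals. The closest recent work is by Baudoin, Chen, Chen and Kj{\ae}rsgaard \cite{BCCK}, on unbounded spaces with $0<\theta<1$. They prove well-posedness, existence of the exponents for $p\ge1$, and bounds that match up to constants for $p\ge2$. Their bounds do not match as $p\downarrow1$, and orders $p<1$ are not considered. Results below $p=1$ are known in other settings. They include exact exponents for $p>0$ on the line \cite{DT}, the almost sure exponent on the torus \cite{KKM,GK}, and discrete polymers on strongly recurrent graphs \cite{KKN} and on $\mathbb Z^2$ \cite{BN}.

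From now on $\theta<1$, and $u_0\ge0$ is bounded and not a.e.\ zero. For a positive random variable we write $\|Y\|_p=(\E Y^p)^{1/p}$ if $p\neq0$, and $\|Y\|_0=\exp(\E\ln Y)$.

\begin{thm}\label{th:exist}
For every $p\in\R$ the limit
\[
L(p,\beta)=\lim_{t\to\infty}\frac1t\ln\|u(t,x)\|_p
\]
exists, is finite, and does not depend on $x\in U$ or $u_0$. The function $L(\cdot,\beta)$ is convex and strictly increasing on $\R$, and $L(1,\beta)=-\lambda_1$. Moreover, almost surely,
\[
\lim_{n\to\infty,\,n\in\mathbb N}\frac1n\ln u(n,x)=\lim_{t\to\infty}\frac1t\ln\int_Uu(t,y)\Phi_1(y)\,d\mu(y)=L(0,\beta).
\]
\end{thm}

The usual moment exponent is $pL(p,\beta)$. We isolate the contribution of the noise by setting
\[
\Lambda(p,\beta)=L(p,\beta)+\lambda_1 .
\]
The symbol $\asymp$ denotes two-sided bounds with constants independent of $p$ and $\beta$. Our main estimate is the following.

\begin{thm}\label{th:main}
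Let $\beta>0$.
\begin{enumerate}
\item For all $p\ge1$ we have $\Lambda(p,\beta)\asymp\frac{p-1}p\,\Theta(p\beta^2)$.
\item Assume (N) or $\theta>0$. For $-1\le p\le1$ we have $-\Lambda(p,\beta)\asymp(1-p)\,\Theta(\beta^2)$.
\item Assume in addition that $1\in Q^{1/2}L^2(U)$. For all $p\le0$ we have
\[
-\Lambda(p,\beta)\asymp\Theta(\beta^2)+|p|\beta^2 .
\]
\end{enumerate}
\end{thm}

The condition in (iii) always holds in case (N) and for white noise. It also holds for $\theta>0$ in intervals, metric graphs and the Sierpi\'nski gasket with its three corners removed (Section~\ref{sec:ex}). In all these cases Theorem~\ref{th:main} covers every $(p,\beta)\in\R\times(0,\infty)$. In particular, the almost sure exponent satisfies $L(0,\beta)+\lambda_1\asymp-\Theta(\beta^2)$.

In two regimes we can identify the constants. Set $\sigma^2=\ip{\Phi_1^2}{Q\Phi_1^2}$ and, for $\kappa>0$,
\begin{equation}\label{hartree}
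\cM(\kappa)=\lambda_1+\sup\Big\{\frac\kappa2\ip{\phi^2}{Q\phi^2}-\cE(\phi);\ \|\phi\|_{L^2}=1\Big\},
\end{equation}
where $\cE$ is the Dirichlet form of $\Delta$.

\begin{thm}\label{th:exact}
\begin{enumerate}
\item We have $\Lambda(p,\beta)/\cM((p-1)\beta^2)\to1$ as $p\to\infty$, uniformly in $\beta>0$.
\item As $(1+|p|)\beta^2\to0$ we have $\Lambda(p,\beta)=\frac12(p-1)\beta^2\sigma^2\big(1+O((1+|p|)\beta^2)\big)$.
\end{enumerate}
\end{thm}

One might expect Theorem~\ref{th:main}(ii) to hold in case (D) with $\theta\le0$ as well. This is false, because the polymer moves toward the boundary, where the noise is weaker. Let $\varrho(x)=d(x,X\setminus U)$ and let $P_t=e^{t\Delta}$. Consider the condition
\begin{equation}\label{R}
P_t1(x)\le C\big(\varrho(x)^{d_w}/t\big)^{\eta}\quad\text{for some }\eta>0\text{ and all }x\in U,\ 0<t\le1 .
\end{equation}

\begin{thm}\label{th:bdry}
Assume (D), $\theta\le0$ and \eqref{R}. The last condition is automatic if $d_h<d_w$. For fixed $p<1$ and all $\beta\ge1$, with constants depending on $p$,
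\[
-\Lambda(p,\beta)\asymp\begin{cases}\beta^2,&\theta=0,\\ \inf_{x\in U}\big\{\varrho(x)^{-d_w}+\beta^2G(x,x)\big\},&\theta<0.\end{cases}
\]
In both cases the right-hand side is $o(\Theta(\beta^2))$ as $\beta\to\infty$.
\end{thm}

Thus in the setting of \cite{BCHOTW} the order in $\beta$ is now known for every real $p$, every $\alpha\ge0$ and both boundary conditions. Our method also gives matching bounds for $0\le p<2$ in the setting of \cite{BCCK}.

\begin{thm}\label{th:unb}
Let $U=X$ be unbounded and $0<\theta<1$. For all $p\ge0$ and $\beta>0$, both the lower and the upper limit of $t^{-1}\ln\|u(t,x)\|_p$ are $\asymp(p-1)(1+p)^{\theta/(1-\theta)}\beta^{2/(1-\theta)}$.
\end{thm}

Some questions remain open. In case (D) we do not find the joint dependence on $(p,\beta)$ when $p<1$ and $\theta\le0$, nor for $p\to-\infty$ when $1\notin Q^{1/2}L^2(U)$. For $d_h\ge d_w$, Theorem~\ref{th:bdry} requires \eqref{R}. In Theorem~\ref{th:unb} we do not claim that the limit exists for $p<1$.

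Several of our tools are borrowed. The convexity of $p\mapsto\ln\|Y\|_p$ for log-convex Gaussian functionals is due to W.-K.~Chen \cite{Chen}, and Liu and Xie \cite{LX} applied it to polymers and mollified stochastic heat equations. The fractional moment bound adapts the coarse graining and change of measure of \cite{CV,Lac,KKN}. Hypercontractivity is used as in \cite{Le,HLN}, and Gaussian test functionals as in \cite{CDOT,BCCK}. The Euclidean version of Theorem~\ref{th:exact}(i), for fixed $\beta$, goes back to \cite{CP,HLN}. Our proof uses an idea of L\'evy-Leblond \cite{LL}. To these we add three arguments that require no regularity of $U$:
\begin{itemize}
\item a Harnack inequality in the sense of moments (Proposition~\ref{pr:harnack});
\item a one-block estimate in which either the noise or the killing is strong (Proposition~\ref{pr:block});
\item an averaging over many confined polymers, which controls negative moments (Proposition~\ref{pr:neg}).
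\end{itemize}

Section~\ref{sec:prelim} contains the analytic estimates. In Section~\ref{sec:pam} we solve the equation and prove Theorem~\ref{th:exist}. Theorems~\ref{th:main} and~\ref{th:exact} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{th:bdry} in Section~\ref{sec:bdry}. Section~\ref{sec:ex} treats examples and unbounded spaces.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the heat kernel facts that we need and deduce estimates on the covariance. Unless stated otherwise, constants depend only on $X$, $U$ and $Q$.

\subsection{Sub-Gaussian estimates and boundary conditions}

\begin{assump}\label{as}
The space $(X,d)$ is locally compact, complete and geodesic, and $\mu(B(x,r))\asymp r^{d_h}$ for $r<\operatorname{diam}X$. It carries a conservative, strongly local, regular Dirichlet form. The heat kernel is continuous and, for $t<(\operatorname{diam}X)^{d_w}$, is bounded above and below by expressions of the form
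\[
Ct^{-\gamma}\exp\big(-c\,(d(x,y)^{d_w}/t)^{1/(d_w-1)}\big),\qquad d_w\ge2 .
\]
\end{assump}

Except in Section~\ref{sec:unb}, we work in one of the following two cases.
\begin{enumerate}
\item[(D)] $U\subset X$ is any nonempty bounded connected open set with $\lambda_1>0$, and the Brownian motion $B$ is killed at its exit time $\tau$ from $U$.
\item[(N)] $U=X$ is compact, $\lambda_1=0$ and $\tau=\infty$.
\end{enumerate}
Case (N) contains the Neumann problem in a bounded uniform domain. Indeed, by \cite[Theorem 2.8]{Mur}, the closure of such a domain, with its inner metric and the reflected form, satisfies Assumption~\ref{as}.

Let $p_t$ be the kernel of $P_t$, and let $\Pb_x,\Eb_x$ refer to the Brownian motion. For an open set $D\subset U$ we write $\tau_D$, $p^D_t$ and $\lambda_1(D)$ for the exit time, the killed kernel and the first eigenvalue. We use the following consequences of Assumption~\ref{as}; see \cite[Section 3]{Bar} and \cite[Theorem 3.1]{BGK}:
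\begin{gather}
p_t(x,y)\le C(t+d(x,y)^{d_w})^{-\gamma}\quad(t\le1),\qquad p_t(x,y)\le Ce^{-\lambda_1t}\quad(t\ge1),\label{hk}\\
\Pb_x\Big(\sup_{s\le t}d(x,B_s)\ge kt^{1/d_w}\Big)\le Ce^{-ck},\label{exit}\\
p^{B(z,r)}_t(x,y)\ge ct^{-\gamma}\quad\text{for }t\le cr^{d_w},\ x,y\in B(z,ct^{1/d_w}),\ r<\operatorname{diam}X.\label{lle}
\end{gather}
By \eqref{lle}, $\lambda_1(B(z,r))\le Cr^{-d_w}$. Since $U$ is connected, the continuous kernel $p_t$ is positive on $U\times U$. The spectrum of $\Delta$ is discrete, $\lambda_1$ is simple, and $\Phi_1$ is bounded.

\subsection{Fractional Laplacian and covariance estimates}

For $\alpha=0$ we set $Q=I$. For $\alpha>0$ we set $Q=(-\Delta)^{-2\alpha}$. In case (N) this definition applies to functions of mean zero. As in \cite{BCHOTW}, we then put $Q1=q1$, with $q$ large enough that the kernel $G$ of $Q$ has a positive lower bound. Define
\[
Q_T=\frac1{\Gamma(2\alpha)}\int_0^Ts^{2\alpha-1}P_s\,ds\quad(\alpha>0),\qquad Q_T=I\quad(\alpha=0).
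\]
For $T$ small we have $0\le Q_T\le Q$ as operators. The kernel of $Q-Q_1$ is bounded, and $G$ dominates a positive multiple of the kernel of $Q_1$.

Let $G_t\ge0$ be the kernel of $QP_t$. For $t\le1$, set $\ell(t)=t^{-\theta}$, $\ln(e/t)$ or $1$ according as $\theta>0$, $\theta=0$ or $\theta<0$. For $t\ge1$, set $\ell(t)=1$.

\begin{lem}\label{le:G}
\begin{enumerate}
\item We have $G_t\le C\ell(t)$. If $\alpha>0$, then $G_t(x,y)\le C\ell(t+d(x,y)^{d_w})$ for $t\ge0$, and the kernel of $Q-Q_T$ is bounded by $C\ell(T)$ for $T\le1$.
\item Let $K\subset U$ be compact. There is $c>0$ such that, for $z\in K$ and $r$ small, every probability density $g$ on $B(z,r)$ satisfies $\ip g{Qg}\ge c\,\ell(r^{d_w})$. If $\alpha>0$, then $G\ge c\,\ell(r^{d_w})$ on $B(z,r)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\alpha=0$ use \eqref{hk} and the Cauchy--Schwarz inequality. For $\alpha>0$, part (i) follows from \eqref{hk} and the bound $\int_0^1s^{2\alpha-1}(s+a)^{-\gamma}ds\le C\ell(a)$. For (ii), inequality \eqref{lle} gives $p_s\ge cs^{-\gamma}$ on $B(z,r)^2$ when $Cr^{d_w}\le s\le s_K$, for some $s_K>0$. We integrate this against $s^{2\alpha-1}ds$.
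\end{proof}

The function $\Theta$ is the inverse of the time scale at which the noise becomes relevant. Namely, let $\theta<1$, $\kappa\ge1$, $S=1/\Theta(\kappa)$ and $\xi=\min(1-\theta,1/2)$. Direct computation gives
\begin{equation}\label{scale}
\kappa\,aS\,\ell(aS)\le Ca^{\xi}\quad(a\le1),\qquad \kappa\,aS\,\ell(aS)\ge ca^{\xi}\quad(1\le a\le1/S).
\end{equation}

Next we separate the singular part of $Q$. Put $R_T=Q_T$ if $\alpha>0$, and $R_T=I-P_T$ if $\alpha=0$. For small $T$ we have $0\le Q-R_T\le Q$, and $Q-R_T$ has a kernel bounded by $C\ell(T)$.

\begin{lem}\label{le:form}
Let $\theta<1$, let $0<S\le1$, and set $N_S(\phi)=\cE(\phi)+S^{-1}\|\phi\|_{L^2}^2$. There is a function $\omega$ with $\omega(0+)=0$ such that, for $0<a\le1$,
\[
Q(\phi^2)\le CS\ell(S)N_S(\phi),\qquad R_{aS}(\phi^2)\le\omega(a)S\ell(S)N_S(\phi)\qquad\text{on }U.
\]
\end{lem}

\begin{proof}
For $v\ge0$ one has $\int\phi^2v\,d\mu\le\|(S^{-1}-\Delta)^{-1}v\|_\infty N_S(\phi)$; see \cite{SV}. With $v=p_s(x,\cdot)$ this gives
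\[
P_s(\phi^2)\le CS^{1-\gamma}k(s/S)N_S(\phi),\qquad k(y)=\int_0^\infty e^{-w}(1\wedge(y+w))^{-\gamma}dw .
\]
If $\alpha>0$, then $\int_0^1y^{2\alpha-1}k(y)\,dy<\infty$ because $\theta<1$. Since $S^{1-\theta}\le S\ell(S)$, the second claim follows. For the first, take $a=1$ and use Lemma~\ref{le:G}(i) for $Q-Q_S$.

If $\alpha=0$, then $\gamma<1$. Letting $s\to0$ gives $\|\phi\|_\infty^2\le CS^{1-\gamma}N_S(\phi)$, which is the first claim. Moreover,
\[
\phi^2-P_T(\phi^2)\le\phi^2-(P_T\phi)^2\le2\|\phi\|_\infty\|\phi-P_T\phi\|_\infty .
\]
Since $\|\Delta P_s\phi\|_\infty\le Cs^{-(1+\gamma)/2}\cE(\phi)^{1/2}$, the last norm is at most $CT^{(1-\gamma)/2}\cE(\phi)^{1/2}$. This gives the second claim.
\end{proof}

\begin{lem}\label{le:M}
The function $\cM$ in \eqref{hartree} is convex, $\cM(\kappa)\ge\kappa\sigma^2/2$, and $\cM(\kappa)\ge c\,\Theta(\kappa)$.
\end{lem}

\begin{proof}
It is a supremum of affine functions, and $\phi=\Phi_1$ gives the first bound. For large $\kappa$, take the ground state of a ball $B(z,r)\subset U$, with $z$ fixed and $r^{d_w}=a/\Theta(\kappa)$. Lemma~\ref{le:G}(ii) and \eqref{scale} give $\cM(\kappa)\ge(ca^\xi-C)\Theta(\kappa)/a$. It remains to choose $a$ large.
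\end{proof}

\section{The parabolic Anderson model and its Lyapunov exponents}\label{sec:pam}

We now construct the solution, establish its convexity properties, and prove that the exponents exist.

Let $\cW$ be the completion of $L^2(U)$ for the inner product $\ip f{Qg}$. Let $W=W_\alpha$ be the isonormal process on $\cH=L^2(\R_+;\cW)$, whose norm is denoted by $|\cdot|$. We write $\we(h)=\exp(W(h)-|h|^2/2)$. A solution of \eqref{pam} is a predictable random field, with second moments bounded on each $[0,t]\times U$, such that
\[
u(t,x)=P_tu_0(x)+\beta\int_0^t\!\int_Up_{t-s}(x,y)u(s,y)\,W(ds,dy).
\]

\subsection{Existence, uniqueness and $L^2$ estimates}

For bounded $f$, define the chaos series
\begin{multline}\label{chaos}
Z_{s,t}f(x)=\sum_{k\ge0}\beta^k\int_{s<s_1<\dots<s_k<t}\int_{U^k}p_{s_1-s}(x,y_1)\cdots p_{s_k-s_{k-1}}(y_{k-1},y_k)\\
\times P_{t-s_k}f(y_k)\prod_{i=1}^kW(ds_i,dy_i).
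\end{multline}
For an open set $D\subset U$, we define $Z^D$ by using $p^D$ in place of $p$, with the same noise. For a finite measure $\nu$ we write $\nu Z_{s,t}f=\int Z_{s,t}f\,d\nu$.

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Let $\theta<1$. In the second moment of the $k$-th term of \eqref{chaos}, integrate the pairs of space variables starting from the last one. Each pair contributes at most $\sup G_{2(s_i-s_{i-1})}\le C\ell(s_i-s_{i-1})$. Hence, for any $\rho>0$,
\begin{equation}\label{L2a}
\E\,(Z^D_{0,t}f(x))^2\le\|f\|_\infty^2e^{\rho t}\sum_{k\ge0}\Big(C\beta^2\int_0^\infty e^{-\rho s}\ell(s)\,ds\Big)^k .
\end{equation}
The integral is at most $C\ell(1/\rho)/\rho$. By \eqref{scale},
\begin{equation}\label{L2}
\|Z^D_{0,t}f(x)\|_2\le2\|f\|_\infty\exp\big(C(1+\Theta(\beta^2))t\big).
\end{equation}
The Picard iterates for \eqref{pam} are the partial sums of $Z_{0,t}u_0(x)$, with the noise reversed on $[0,t]$. They therefore converge to a solution, and $u(t,x)$ has the law of $Z_{0,t}u_0(x)$. If $u,v$ are two solutions, then $m(t)=\sup_x\E|u-v|^2(t,x)$ satisfies $m(t)\le C\beta^2\int_0^t\ell(t-s)m(s)\,ds$. Thus $m=0$.

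Now let $\theta\ge1$. A square integrable solution has mean $P_su_0$. By Jensen's inequality, the variance of $u(t,x)$ is then at least $\beta^2\int_0^t\ip{g_s}{Qg_s}\,ds$, where $g_s=p_s(x,\cdot)P_{t-s}u_0$. For small $s$, \eqref{lle} and Lemma~\ref{le:G}(ii) give $\ip{g_s}{Qg_s}\ge cs^{-\theta}$. The integral diverges, a contradiction.
\end{proof}

Since the heat kernel is symmetric, reversing time also shows that, jointly in bounded $f,g\ge0$,
\begin{equation}\label{sym}
(g\mu)Z_{0,t}f\overset{(d)}=(f\mu)Z_{0,t}g .
\end{equation}

\subsection{Feynman--Kac representation and convexity}

We call \emph{partition function} a variable $Y=\nu Z^D_{0,t}f$ with $f\ge0$ bounded and $\E Y>0$. For a path $B$ in $U$, let $a_\eps(B)\in\cH$ be the function $(s,y)\mapsto1_{\{s\le t\}}p_\eps(B_s,y)$. Set
\begin{equation}\label{FK}
Y^\eps=\Eb_\nu\big[f(B_t)\,\we(\beta a_\eps(B));\,t<\tau_D\big].
\end{equation}
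The products $\ip{a_\eps(B)}{a_\eps(B')}_{\cH}=\int_0^tG_{2\eps}(B_s,B'_s)\,ds$ are bounded for fixed $\eps$.

\begin{lem}\label{le:FK}
As $\eps\to0$, $Y^\eps\to Y$ in every $L^p(\Omega)$ with $p<\infty$. In particular $Y\ge0$, and $Y$ increases with $D$. Writing $Y_\beta$ to show the dependence on $\beta$, we have
\begin{equation}\label{hyper}
\|Y_\beta\|_{p'}\le\|Y_{\beta'}\|_p\qquad\text{if }1<p\le p'\text{ and }(p'-1)\beta^2=(p-1)\beta'^2 .
\end{equation}
If $h\in\cH$ and $Qh$ is bounded, then
\begin{equation}\label{shift}
\E[Y\we(h)]=\Eb_\nu\Big[f(B_t)\exp\Big(\beta\int_0^tQh(s,B_s)\,ds\Big);\,t<\tau_D\Big].
\end{equation}
\end{lem}

\begin{proof}
Expand $\we$ in \eqref{FK} and use the Markov property. The $k$-th chaos kernel of $Y^\eps$ is that of $Y$ acted on by $P_\eps^{\otimes k}$. The $P_\eps$ are contractions of $\cW$ and converge strongly to the identity. Hence $Y^\eps\to Y$ in $L^2$, and $\|Y^\eps\|_2\le\|Y\|_2$.

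The variable $Y_\beta$ is the image of $Y_{\beta'}$ under the Ornstein--Uhlenbeck operator with parameter $\beta/\beta'$. So \eqref{hyper} is Nelson's inequality \cite[Theorem 1.4.1]{Nua}. It also applies to $Y^\eps$, which gives convergence in every $L^p$. Finally, \eqref{shift} holds for $Y^\eps$ with $P_\eps Qh$ in place of $Qh$, and we pass to the limit by bounded convergence.
\end{proof}

We use the following result of Chen \cite[Theorem 1]{Chen}: \emph{if $g$ is a standard Gaussian vector and $F$ is convex and Lipschitz, then $p\mapsto\ln\|e^{F(g)}\|_p$ is convex on $\R$.}

\begin{prop}\label{pr:convex}
Let $Y$ be a partition function, or a geometric mean of finitely many of them. Then $Y>0$ almost surely, and $p\mapsto\ln\|Y\|_p$ is finite and convex on $\R$. In particular,
\begin{align}
\ln\|Y\|_p&\ge(2-p)\ln\E Y-(1-p)\ln\|Y\|_2\qquad(p\le1),\label{neg}\\
\ln\|Y\|_p&\ge\E\ln Y+\tfrac p2\Var(\ln Y)\qquad(p\in\R),\label{tangent}\\
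\tfrac12\Var(\ln Y)&\le\ln\|Y\|_2-\ln\E Y.\label{var}
\end{align}
\end{prop}

\begin{proof}
Let $Y$ be a partition function. In \eqref{FK}, replace $a_\eps$ by its projection on the first $N$ vectors of an orthonormal basis of $\cH$. The resulting variable $Y^{\eps,N}$ is a conditional expectation of $Y^\eps$. Its logarithm is a convex Lipschitz function of $N$ Gaussian variables.

By Chen's theorem, \eqref{neg} holds for $Y^{\eps,N}$. Hence its moments of every real order are bounded uniformly in $\eps$ and $N$. It follows that $Y>0$, and that all moments converge as $N\to\infty$ and then $\eps\to0$. Convexity passes to the limit. The same argument applies to geometric means. Finally, the derivative of $\ln\|Y\|_p$ at $p=0$ is $\frac12\Var(\ln Y)$, which gives \eqref{tangent} and \eqref{var}.
\end{proof}

Strict positivity on metric measure spaces is also proved in \cite{BCCK,FSY}. Since $\ln\|\we(h)\|_q=(q-1)|h|^2/2$, H\"older's inequality and its reverse form give
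\begin{equation}\label{test}
\ln\|Y\|_p\ \ge\ \ln\E[Y\we(h)]-\frac{|h|^2}{2(p-1)}\quad\text{if }p>1,\quad\text{with the opposite inequality if }p<1 .
\end{equation}

We also need the flow property. The map $f\mapsto\nu Z_{s,t}f$ is linear and positive, with mean $\nu P_{t-s}f$. It is therefore given by a random finite measure $\nu Z_{s,t}$, which depends only on the noise in $[s,t]$. For $r<s<t$,
\begin{equation}\label{flow}
\nu Z_{r,t}f=\int_UZ_{s,t}f(y)\,(\nu Z_{r,s})(dy).
\end{equation}
Indeed, the right-hand side is in $L^2$ by independence and \eqref{L2}. By \eqref{shift} and the Markov property, both sides have the same inner product with $\we(h)$ for all bounded $h$ with bounded support. These exponentials are total in $L^2(\Omega)$.

\subsection{Existence of the Lyapunov exponents}

In this subsection $\beta$ is fixed and constants may depend on it. We first estimate the flow over one unit of time.

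\begin{lem}\label{le:one}
Let $q\ge2$, let $F\ge0$ be deterministic and integrable, let $\nu\ne0$ be a finite measure, and let $K\subset U$ be compact. Then
\[
\|\nu Z_{0,1}F\|_q\le C_q\,\nu(U)\,\mu(F),\qquad\|\nu Z_{0,1}F\|_{-q}\ge c_{q,\nu,K}\,\mu(1_KF).
\]
\end{lem}

\begin{proof}
By monotone convergence we may assume that $F$ is bounded. By \eqref{hyper}, it suffices to prove the first bound for $q=2$ and $\nu=\delta_x$. Formula \eqref{FK} gives $\E(Y^\eps)^2=e^{A}(F\otimes F)(x,x)$, where $A=\Delta_{x_1}+\Delta_{x_2}+\beta^2G_{2\eps}(x_1,x_2)$.

Apply the Cauchy--Schwarz inequality in the Feynman--Kac formula for $A$, then \eqref{hk} and \eqref{L2} with $\sqrt2\beta$. This gives $\sup|e^{A/2}\Psi|\le C\|\Psi\|_{L^2}$, uniformly in $\eps$. By symmetry, $e^{A/2}$ also maps $L^1$ to $L^2$. Thus $\sup|e^A\Psi|\le C\|\Psi\|_{L^1}$, as required.

For the second bound let $Y=\nu Z_{0,1}(1_KF)$. Positivity of $p_1$ gives $\E Y\ge c\,\mu(1_KF)$, and the first bound gives $\|Y\|_2\le C\mu(1_KF)$. We conclude by \eqref{neg}.
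\end{proof}

For two families of positive random variables, write $A_t\preceq A'_t$ if $\sup_{t\ge5}\|A_t/A'_t\|_q<\infty$ for every $q<\infty$. This relation is transitive. Set $Y_t=\mu Z_{0,t}1$.

\begin{prop}\label{pr:harnack}
For every finite measure $\nu\neq0$ and every bounded nonzero $f\ge0$, we have $\nu Z_{0,t}f\preceq Y_t\preceq\nu Z_{0,t}f$.
\end{prop}

\begin{proof}
Let $n=\lfloor t\rfloor-1$, and for $k\le n$ put $m_k(A)=(1_A\mu)Z_{k,t}f$. Fix a compact set $K_0\subset U$ of positive measure.

\step{Step 1: Mass near the boundary.} We claim that $m_2(U)\preceq m_1(K_0)$. Fix $q\ge2$. For a compact set $K\subset U$, consider
\[
\xi_k=\frac{m_k(U\setminus K)}{m_{k+1}(U)},\qquad\eta_k=\frac{m_{k+1}(K_0)}{m_k(K_0)},\qquad\zeta_k=\frac{m_{k+1}(K)}{m_k(K_0)} .
\]
Condition on the noise after time $k+1$, and apply \eqref{flow} and Lemma~\ref{le:one} with $F=Z_{k+1,t}f$. The conditional $L^q$ norms of $\xi_k,\eta_k,\zeta_k$ are at most $\delta=C_q\mu(U\setminus K)$, $C_0$ and $C_K$, respectively. The constant $C_0$ does not depend on $K$, so we may choose $K$ with $\delta C_0\le1/2$.

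Iterating the identity $m_k(U)=m_k(K)+\xi_km_{k+1}(U)$ gives
\[
\frac{m_2(U)}{m_1(K_0)}=\sum_{k=2}^{n-1}(\xi_2\cdots\xi_{k-1})(\eta_1\cdots\eta_{k-2}\zeta_{k-1})+(\xi_2\cdots\xi_{n-1})\Big(\eta_1\cdots\eta_{n-1}\frac{m_n(U)}{m_n(K_0)}\Big).
\]
Since $1\le t-n<2$, the last ratio has bounded moments by \eqref{L2}, \eqref{hyper} and \eqref{neg}. We bound the $L^q$ norm of each bracket by successive conditioning. By the Cauchy--Schwarz inequality, the $L^{q/2}$ norm of the sum is at most $C\sum_k(\delta C_0)^k$. This proves the claim.

\step{Step 2: Conclusion.} Step 1 and Lemma~\ref{le:one} give
\[
m_2(U)\preceq m_1(K_0)\preceq\nu Z_{0,t}f\preceq m_1(U)\preceq m_2(U).
\]
Hence $\nu Z_{0,t}f\preceq\nu'Z_{0,t}f$ for any two nonzero finite measures $\nu,\nu'$. It remains to compare $\mu Z_{0,t}f$ with $Y_t$. By \eqref{sym}, their ratio has the law of $(f\mu)Z_{0,t}1/\mu Z_{0,t}1$, which is covered by the case just treated.
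\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
\emph{Step 1: Existence.} By \eqref{flow}, $Y_{t+s+1}=\nu Z_{t,t+1}F$, where $\nu=\mu Z_{0,t}$ and $F=Z_{t+1,t+s+1}1$. These two objects are independent of each other and of the noise in $[t,t+1]$. Given $(\nu,F)$, Lemma~\ref{le:one} bounds the conditional $p$-norm by $C\nu(U)\mu(F)$, for every real $p$. Therefore
\[
\|Y_{t+s+1}\|_p\le C\|Y_t\|_p\|Y_s\|_p .
\]
By \eqref{L2}, \eqref{hyper} and \eqref{neg}, $|\ln\|Y_t\|_p|\le C(1+t)$. Fekete's lemma shows that $t^{-1}\ln\|Y_t\|_p$ has a finite limit $L(p)$. It is nondecreasing in $p$, and $L(1)=-\lambda_1$. By Proposition~\ref{pr:convex} it is convex, hence continuous.

For $p_1<p<p_2$, Proposition~\ref{pr:harnack} and H\"older's inequality give
\[
c\|Y_t\|_{p_1}\le\|\nu Z_{0,t}f\|_p\le C\|Y_t\|_{p_2}.
\]
By continuity of $L$, we get $t^{-1}\ln\|\nu Z_{0,t}f\|_p\to L(p)$ for all $\nu$ and $f$ as in that proposition. This applies in particular to $u(t,x)$.

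\step{Step 2: Strict monotonicity.} For $b>0$, let $\lambda_1+\mathsf m(b)$ be the first eigenvalue of $-\Delta+bQ(\Phi_1^2)$. Use \eqref{test} and \eqref{shift} with $h=-(b/\beta)1_{[0,t]}\Phi_1^2$. This yields
\begin{equation}\label{repulse}
\Lambda(p,\beta)\le-\mathsf m(b)+\frac{b^2\sigma^2}{2(1-p)\beta^2},\qquad p<1 .
\end{equation}
The potential $Q(\Phi_1^2)$ is bounded and positive, and $\Delta$ has compact resolvent. Hence $\mathsf m(b)\to\infty$ as $b\to\infty$, and so $L(p)\to-\infty$ as $p\to-\infty$. A nondecreasing convex function with this property is strictly increasing.

\step{Step 3: Almost sure limits.} Let $\eps>0$. Since $L$ is continuous at $0$, Markov's inequality with small exponents $\pm q$ shows that
\[
\mathbf P\big(|t^{-1}\ln(\nu Z_{0,t}f)-L(0)|>\eps\big)
\]
decays exponentially in $t$. The Borel--Cantelli lemma gives both limits along the integers.

The process $M_t=e^{\lambda_1t}\int u(t)\Phi_1\,d\mu$ is a positive continuous martingale, by the mild equation. Apply Doob's inequality on $[n,n+1]$ to the submartingales $M^{-q}$ and $M/M_n$. It shows that the events
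\[
\inf_{[n,n+1]}M<e^{(\Lambda(0,\beta)-\eps)n}\qquad\text{and}\qquad\sup_{[n,n+1]}M>e^{\eps n}M_n
\]
have summable probabilities. This extends the second limit to real times.
\end{proof}

\section{Two-sided bounds and exact asymptotics}\label{sec:bounds}

This section proves Theorems~\ref{th:main} and~\ref{th:exact}. Since $\Lambda(\cdot,\beta)$ is convex and vanishes at $1$,
\begin{equation}\label{slope}
p\longmapsto\frac{\Lambda(p,\beta)}{p-1}\quad\text{is nondecreasing on }\R\setminus\{1\}.
\end{equation}
For bounded $p$ it is thus essentially enough to bound $\Lambda(2,\beta)$ and $\Lambda(0,\beta)$ from above.

\subsection{Moments of order greater than one}

For an integer $n\ge2$, formula \eqref{FK} gives $\E(Y_t^\eps)^n=\ip1{e^{tA}1}$, where
\[
A=\sum_i\Delta_{x_i}+\beta^2\sum_{i<j}G_{2\eps}(x_i,x_j).
\]
For a symmetric function $\Psi$ on $U^n$, let $e(\Psi)$ be its energy in the first variable, and let $g_\eps(\Psi)=\int G_{2\eps}(x_1,x_2)\Psi^2$. With $\kappa=(n-1)\beta^2$, the spectral theorem gives
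\begin{equation}\label{nbody}
L(n,\beta)\le\sup_{\eps>0}\ \sup\Big\{\frac\kappa2g_\eps(\Psi)-e(\Psi);\ \Psi\text{ symmetric},\ \|\Psi\|_{L^2}=1\Big\}.
\end{equation}

\begin{prop}\label{pr:high}
Let $\kappa=(p-1)\beta^2$. For $p>1$ we have $\Lambda(p,\beta)\ge\cM(\kappa)$. For $p\ge2$,
\[
\Lambda(p,\beta)\le\Lambda(2,\sqrt\kappa)\le C\Theta(\kappa).
\]
Moreover $\Lambda(2,\beta)\le\frac12\sigma^2\beta^2+C\beta^4$ for small $\beta$.
\end{prop}

\begin{proof}
Let $\phi\ge0$ be bounded, with finite energy and norm $1$. Take $h=(p-1)\beta1_{[0,t]}\phi^2$. By \eqref{shift} and Jensen's inequality for the spectral measure,
\[
\E[Y_t\we(h)]\ge\|\phi\|_\infty^{-2}\ip\phi{e^{t(\Delta+\kappa Q(\phi^2))}\phi}\ge\|\phi\|_\infty^{-2}\exp\big(t\kappa\ip{\phi^2}{Q\phi^2}-t\cE(\phi)\big).
\]
Now \eqref{test} gives $L(p,\beta)\ge\frac\kappa2\ip{\phi^2}{Q\phi^2}-\cE(\phi)$. By truncation such $\phi$ suffice in \eqref{hartree}, so the lower bound follows.

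The inequality $\Lambda(p,\beta)\le\Lambda(2,\sqrt\kappa)$ follows from \eqref{hyper}. For $\kappa$ bounded away from $0$, \eqref{L2} gives $\Lambda(2,\sqrt\kappa)\le C\Theta(\kappa)$. It remains to treat small $\beta$.

In \eqref{nbody} with $n=2$, write $\Psi=a\Phi_1^{\otimes2}+\Psi^\perp$ orthogonally, and put $\mathcal D=e(\Psi)-\lambda_1$. The spectral gap gives $\mathcal D\ge c(e(\Psi^\perp)+\|\Psi^\perp\|^2)$. Lemma~\ref{le:form} with $S=1$, applied in the first variable, then gives $g_\eps(\Psi^\perp)\le C\mathcal D$. The form $g_\eps$ is nonnegative and $g_\eps(\Phi_1^{\otimes2})\le\sigma^2$. Hence, for small $\beta$,
\[
\Lambda(2,\beta)\le\sup_{\mathcal D\ge0}\Big\{\frac{\beta^2}2\big(\sigma+C\sqrt{\mathcal D}\big)^2-\mathcal D\Big\}\le\frac12\sigma^2\beta^2+C\beta^4 .\qedhere
\]
\end{proof}

The lower bound $\cM((p-1)\beta^2)$ is too small when $\theta\ge0$ and $p$ is close to $1$. For $\theta>0$ this will be corrected by the next subsection. For $\theta=0$ we use an entropy argument.

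\begin{lem}\label{le:log}
If $\theta=0$, then $\Lambda(p,\beta)\ge c(p-1)\beta^2\ln\beta$ for $1<p\le2$ and large $\beta$.
\end{lem}

\begin{proof}
Let $Y=e^{\lambda_1t}(\Phi_1\mu)Z_{0,t}\Phi_1$, so that $\E Y=1$. Jensen's inequality gives
\[
\ln\|Y\|_p\ge\frac{p-1}p\,\E[Y\ln Y].
\]
Let $\mathbb Q$ be the law of the stationary ground state process, that is, $d\mathbb Q=e^{\lambda_1t}\Phi_1(B_0)\Phi_1(B_t)1_{\{t<\tau\}}d\Pb_\mu$. By \eqref{shift}, under $Y\,d\mathbf P$ the variables $W(h)$ are shifted by $\beta\int_0^tQh(s,B_s)\,ds$, where $B\sim\mathbb Q$ is independent of the unshifted noise.

Take $T=1/\beta$, $r^{d_w}=\sqrt T$ and $t=nT$. Cover a fixed closed ball $K\subset U$ by $N\le Cr^{-d_h}$ balls $B(z_i,r)$ with $z_i\in K$. Let $g_i$ be the uniform density on $B(z_i,2r)$, and let $g_0=0$. By Lemma~\ref{le:G}, $Qg_i\ge c\ln\beta$ on $B(z_i,2r)$, and $\ip{g_i}{Qg_i}\le C\ln\beta$. For $b>0$ define
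\[
\Xi=\sum_{k=0}^{n-1}\ln\Big(\frac1{N+1}\sum_{i=0}^N\we\big(b\beta1_{[kT,(k+1)T]}g_i\big)\Big).
\]
Since $\E e^\Xi=1$, the entropy inequality gives $\E[Y\ln Y]\ge\E[Y\Xi]$.

In the $k$-th term, keep only one index $i$ with $B_{kT}\in B(z_i,r)$ if $B_{kT}\in K$, and keep $i=0$ otherwise. We obtain
\[
\frac1n\E[Y\Xi]\ge-\ln(N+1)+(cb\pi-Cb^2)\beta^2T\ln\beta,\qquad\pi=\mathbb Q\Big(B_0\in K,\ \sup_{s\le T}d(B_0,B_s)<r\Big).
\]
By \eqref{exit}, $\pi\to\int_K\Phi_1^2\,d\mu>0$ as $\beta\to\infty$. Choose $b$ small. Since $\ln(N+1)\le C\ln\beta$ and $\beta^2T=\beta$, we get $\E[Y\ln Y]\ge ct\beta^2\ln\beta$ for large $\beta$.
\end{proof}

\subsection{Fractional moments and the almost sure exponent}

The following criterion asks the noise to be strong only where the Brownian motion has a fair chance of surviving.

\begin{prop}\label{pr:block}
There are $\eps,k_0,M>0$, depending only on $X$, with the following property. Let $T=r^{d_w}\le1$. Suppose that for every $z\in U$ there is $h\in\cW$ such that $\ip h{Qh}\le1$, the function $Qh$ is bounded and nonnegative, and
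\begin{equation}\label{crit}
\beta\sqrt T\,Qh\ge M\quad\text{on }B(z,k_0r)\cap\{P_T1\ge\eps\}.
\end{equation}
Then $L(1/2,\beta)\le-1/T$.
\end{prop}

\begin{proof}
The value of $\eps$ is fixed in Step 2. Given $\eps$, choose $M$ with $e^{-M/2}\le\eps/2$. By \eqref{exit}, choose $k_0$ so that the probability of moving a distance $(k_0-1)r$ within time $T$ is at most $\eps/2$.

\step{Step 1: One block.} Let $\nu$ be a probability measure on $B(z,r)\cap U$, and let $Y=\nu Z_{0,2T}1$. Apply \eqref{test} and \eqref{shift} to $-T^{-1/2}1_{[0,T]}h$. This gives
\[
\|Y\|_{1/2}\le e\,\Eb_\nu\Big[\exp\Big(-\beta T^{-1/2}\int_0^TQh(B_s)\,ds\Big);\,\tau>2T\Big].
\]
Paths that leave $B(z,k_0r)$ before time $T$ have probability at most $\eps/2$. Consider next the paths that survive until $2T$ and spend at least half of $[0,T]$ in $\{P_T1<\eps\}$. By the Markov property, their probability is at most
\[
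\frac2T\int_0^T\Pb_\nu\big(P_T1(B_s)<\eps,\ \tau>s+T\big)\,ds\le2\eps .
\]
On all other surviving paths the exponential is at most $e^{-M/2}$. Hence $\E Y^{1/2}\le3\sqrt\eps$.

\step{Step 2: Coarse graining.} Let $(z_j)$ be a maximal $r$-separated subset of $U$. Choose a Borel partition $(A_j)$ of $U$ with $A_j\subset B(z_j,r)$. Let $\nu$ be a probability measure on some $A_i$.

At most $C(k+1)^{d_h}$ indices $j$ satisfy $kr\le d(z_i,z_j)<(k+1)r$. For these, Jensen's inequality and \eqref{exit} give $\E(\nu Z_{0,2T}1_{A_j})^{1/2}\le Ce^{-ck}$. Together with Step 1,
\[
\sum_j\E(\nu Z_{0,2T}1_{A_j})^{1/2}\le C\sum_{k\ge0}(k+1)^{d_h}\min(\sqrt\eps,e^{-ck})\le e^{-1},
\]
provided $\eps$ is small enough.

Now put $\mathcal N_n=\sum_j(\delta_xZ_{0,2nT}1_{A_j})^{1/2}$. By \eqref{flow}, independence and subadditivity of the square root, $\E\mathcal N_{n+1}\le e^{-1}\E\mathcal N_n$. Therefore
\begin{equation}\label{half}
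\|Z_{0,2nT}1(x)\|_{1/2}\le e^{-2n}.
\end{equation}
This proves the proposition.
\end{proof}

\begin{cor}\label{co:quench}
In all cases $\Lambda(0,\beta)\le-c\min(\beta^2,1)$, and $\Lambda(0,\beta)\le-c\beta^{2/(1-\theta)}$ for large $\beta$. Under (N), or if $\theta>0$, we have $\Lambda(0,\beta)\le-c\,\Theta(\beta^2)$ for all $\beta>0$.
\end{cor}

\begin{proof}
Perturbation of a simple eigenvalue gives $\mathsf m(b)=b\sigma^2+O(b^2)$. The first bound follows from \eqref{repulse} with $b=\min(\beta^2,b_0)$ and $b_0$ small.

For the second bound, let $g=1_{B(z,2k_0r)\cap U}$ and $h=\ip g{Q_Tg}^{-1/2}Q^{-1}Q_Tg$. For small $T$ we have $0\le Q_T\le Q$, and these operators commute. Thus $\ip h{Qh}\le1$. If $y\in B(z,k_0r)$ and $P_T1(y)\ge\eps$, then $P_sg(y)\ge\eps/2$ for $s\le T$. Hence $Q_Tg(y)\ge cT^{2\alpha}$. On the other hand $\ip g{Q_Tg}\le CT^{2\alpha+\gamma}$. So
\[
\beta\sqrt T\,Qh(y)\ge c\beta T^{(1-\theta)/2},
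\]
and \eqref{crit} holds for $T=a\beta^{-2/(1-\theta)}$ with $a$ a large constant. Since $L(0,\beta)\le L(1/2,\beta)$, the second bound follows. This also settles the case $\theta>0$.

Finally assume (N) and $\theta\le0$. Let $g$ be the uniform density on $B(z,k_0r)$, and let $h=\ip g{Qg}^{-1/2}g$. Lemma~\ref{le:G}, with $K=U$, gives $Qh\ge c\,\ell(T)^{1/2}$ on that ball. By \eqref{scale}, condition \eqref{crit} holds for $T=a/\Theta(\beta^2)$ with $a$ a large constant and $\beta$ large.
\end{proof}

\subsection{Negative moments}

Convexity alone gives $-\Lambda(p,\beta)\le C(1+|p|)\Theta(\beta^2)$ for $p\le0$. To improve this, we use that the solution can be small only if it is small in many places at once.

\begin{prop}\label{pr:neg}
For $p\le0$ we have $-\Lambda(p,\beta)\le C(\Theta(\beta^2)+|p|\beta^2)$. If $1\in Q^{1/2}L^2(U)$, then $-\Lambda(p,\beta)\ge c(1+|p|)\beta^2$.
\end{prop}

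\begin{proof}
If $1\in Q^{1/2}L^2(U)$, there is $h\in\cW$ with $Qh=1$. Apply \eqref{test} to $-b1_{[0,t]}h$ and optimize in $b$. This gives $\Lambda(p,\beta)\le-(1-p)\beta^2/(2\ip h{Qh})$, which is the second claim.

For bounded $\beta$, the first claim follows from \eqref{slope} and Proposition~\ref{pr:high}. Let $\beta$ be large, write $\Theta=\Theta(\beta^2)$, and set $r=\Theta^{-1/d_w}$. Choose $N\ge cr^{-d_h}$ balls $D_i=B(z_i,r)\subset U$ with $3r$-separated centers. Put $F_i=\ln(\mu Z^{D_i}_{0,t}1)$ and $F=N^{-1}\sum_iF_i$. By Lemma~\ref{le:FK}, $Y_t\ge e^F$.

Since $\lambda_1(D_i)\le C\Theta$, inequalities \eqref{L2}, \eqref{neg} and \eqref{var} give, for large $t$,
\[
\E F_i\ge-C\Theta t,\qquad\Var F_i\le C\Theta t .
\]
If $\alpha=0$, the $F_i$ are independent. If $\alpha>0$, we claim that
\[
\Cov(F_i,F_j)\le C\beta^2t\,\ell(d(z_i,z_j)^{d_w}),\qquad i\ne j .
\]
Let $F_i^\eps$ be the logarithm of the approximation \eqref{FK}. Its Malliavin derivative is an average of vectors $\beta a_\eps(B)$ over paths in $D_i$. The Gaussian covariance identity writes $\Cov(F_i^\eps,F_j^\eps)$ as an average of inner products of such derivatives, evaluated at two correlated copies of the noise. It is therefore at most $\beta^2t\sup_{D_i\times D_j}G_{2\eps}$. The claim follows from Lemma~\ref{le:G}(i) by letting $\eps\to0$.

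When $\alpha>0$ we have $\theta d_w<d_h$. Ahlfors regularity then gives $\sum_{j\ne i}\ell(d(z_i,z_j)^{d_w})\le CN$. Also $\Theta/N\le C\Theta^{1-\gamma}\le C\beta^2$. In all cases we conclude that $\Var F\le C\beta^2t$. By \eqref{tangent},
\[
\ln\|Y_t\|_p\ge\E F-\tfrac{|p|}2\Var F\ge-C(\Theta+|p|\beta^2)t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For $p\ge2$, use Proposition~\ref{pr:high} and Lemma~\ref{le:M}. For $0\le p\le2$ with $p\ne1$, \eqref{slope} gives
\[
-\Lambda(0,\beta)\le\frac{\Lambda(p,\beta)}{p-1}\le\Lambda(2,\beta)\le C\Theta(\beta^2).
\]
Under (N), or if $\theta>0$, Corollary~\ref{co:quench} provides the matching lower bound. For $1<p\le2$ in the remaining cases, use $\Lambda(p,\beta)\ge(p-1)\beta^2\sigma^2/2$ if $\theta<0$ or $\beta$ is bounded, and Lemma~\ref{le:log} otherwise. For $p\le0$, combine $\Lambda(p,\beta)\le\Lambda(0,\beta)$ with Corollary~\ref{co:quench} and Proposition~\ref{pr:neg}.
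\end{proof}

\subsection{Exact asymptotics and intermittency}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
Part (ii) for $p>1$ follows from Proposition~\ref{pr:high}, Lemma~\ref{le:M} and \eqref{slope}. For $p<1$, use $\Lambda(p,\beta)\ge(p-1)\Lambda(2,\beta)$ and \eqref{repulse} with $b=(1-p)\beta^2$. We now prove (i), where only the upper bound is missing.

\step{Step 1: Reductions.} Let $\kappa=(p-1)\beta^2$. By Proposition~\ref{pr:high}, the ratio in (i) is at most $1+C\kappa_0$ when $\kappa\le\kappa_0$ and $\kappa_0$ is small. We may thus assume $\kappa\ge\kappa_0$. Since $\cM$ is convex and $\cM\asymp\Theta$,
\begin{equation}\label{Mreg}
\cM((1+s)\kappa)\le(1+Cs)\cM(\kappa),\qquad0\le s\le1 .
\end{equation}
By monotonicity in $p$, it therefore suffices to treat integers $p=n$.

\step{Step 2: The singular part.} Let $S=1/\Theta(\kappa\vee1)$ and fix a small $\delta>0$. Let $G'$ be the kernel of $(Q-R_{aS})P_{2\eps}$, and let $g'(\Psi)=\int G'(x_1,x_2)\Psi^2$. Apply Lemma~\ref{le:form} in the first variable, together with \eqref{scale}. For $a=a(\delta)$ small, we get
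\[
\frac\kappa2g_\eps(\Psi)\le\frac\kappa2g'(\Psi)+\delta\big(e(\Psi)+S^{-1}\big),\qquad\kappa\|G'\|_\infty\le C_\delta S^{-1}.
\]

\step{Step 3: The regular part.} Put $\kappa'=\kappa/(1-\delta)$. Fix $x_2,\dots,x_n$, and let $\nu=(n-1)^{-1}\sum_{j\ge2}\delta_{x_j}$. The kernel $G'$ is positive semidefinite, so $2\ip{\phi^2}{G'\nu}\le\ip{\phi^2}{G'\phi^2}+\ip\nu{G'\nu}$. Moreover $G'\le Q$ as an operator. Hence, for normalized $\phi$,
\[
\kappa'\ip{\phi^2}{G'\nu}-\cE(\phi)\le\cM(\kappa')-\lambda_1+\frac{\kappa'}2\ip\nu{G'\nu}.
\]
Apply this to multiples of $\Psi(\cdot,x_2,\dots,x_n)$ and integrate. By symmetry, $\int\ip{\nu}{G'\nu}\Psi^2\le g'(\Psi)+2\|G'\|_\infty/(n-1)$. Thus
\[
\frac{\kappa'}2g'(\Psi)-e(\Psi)\le\cM(\kappa')-\lambda_1+\frac{\kappa'\|G'\|_\infty}{n-1}.
\]

\step{Step 4: Conclusion.} Inserting Steps 2 and 3 into \eqref{nbody}, we get
\[
\Lambda(n,\beta)\le\cM(\kappa')+\delta(\lambda_1+S^{-1})+\frac{C_\delta S^{-1}}{n-1}.
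\]
Since $\kappa\ge\kappa_0$, we have $\lambda_1+S^{-1}\le C_{\kappa_0}\cM(\kappa)$. Use \eqref{Mreg}, and let $n\to\infty$, then $\delta\to0$, and finally $\kappa_0\to0$.
\end{proof}

We record two consequences, which sharpen the intermittency and phase transition results of \cite{BCHOTW}.

\begin{cor}
For all real $p>q$ and all $\beta>0$, the ratio $\|u(t,x)\|_p/\|u(t,x)\|_q$ grows exponentially. In case (D), each $p>1$ has a single threshold $\beta_c(p)\in(0,\infty)$: the moment $\E u(t,x)^p$ decays exponentially for $\beta<\beta_c(p)$ and grows exponentially for $\beta>\beta_c(p)$.
\end{cor}

\begin{proof}
The first claim follows from Theorem~\ref{th:exist}. If $\beta'>\beta$, then \eqref{hyper} gives $L(p,\beta')\ge L(p',\beta)>L(p,\beta)$ for some $p'>p$. So $L(p,\cdot)$ is strictly increasing. By Theorem~\ref{th:main}, it tends to $-\lambda_1$ as $\beta\to0$ and to $+\infty$ as $\beta\to\infty$.
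\end{proof}

\section{Effect of a Dirichlet boundary for regular noises}\label{sec:bdry}

In this section we assume (D) and $\theta\le0$. We first note that \eqref{R} holds when $d_h<d_w$. Let $v$ be the resolvent kernel of $X$ with parameter $1/t$, and let $T_a$ be the hitting time of a point $a\notin U$. By \cite[Section 3]{Bar},
\[
\Eb_xe^{-T_a/t}=\frac{v(x,a)}{v(a,a)},\qquad v(a,a)\ge ct^{1-\gamma},\qquad v(a,a)-v(x,a)\le Cd(x,a)^{d_w-d_h}.
\]
Since $\tau\le T_a$, condition \eqref{R} follows with $\eta=1-\gamma$.

\begin{proof}[Proof of Theorem~\ref{th:bdry}]
For $p<1$, \eqref{slope} and monotonicity show that $\Lambda(p,\beta)/\Lambda(0,\beta)$ lies between $\min(1,1-p)$ and $\max(1,1-p)$. For $\beta$ in a bounded subset of $[1,\infty)$ we already know that $-\Lambda(0,\beta)\asymp1$. So we may take $p=0$ and $\beta$ large. For any ball $D\subset U$, Lemma~\ref{le:FK} and \eqref{neg} give
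\begin{equation}\label{local}
-L(0,\beta)\le2\lambda_1(D)+\limsup_{t\to\infty}\frac1t\ln\|\mu Z^D_{0,t}1\|_2 .
\end{equation}

\step{Step 1: The case $\theta=0$.} Corollary~\ref{co:quench} gives $-\Lambda(0,\beta)\ge c\beta^2$. For the converse, let $T=r^{d_w}=\beta^{-2}$. Since $X$ is geodesic, there is $z\in U$ with $\varrho(z)=2r$. Put $D=B(z,r)$. For $x\in D$ and $s\le1$, condition \eqref{R} gives
\[
p_s(x,y)\le P_{s/2}1(x)\sup p_{s/2}\le Cs^{-\gamma}(T/s)^\eta .
\]
Hence the kernel of $Q-Q_T$ is bounded on $D\times D$, uniformly in $T$. By \eqref{hk}, the kernel of $Q_TP_{2s}$ is at most $C\ell(s/T)$. Therefore \eqref{L2a} holds for $Z^D$ with $\ell(s/T)$ in place of $\ell(s)$. The series converges when $\rho$ is a large multiple of $\beta^2$. Since $\lambda_1(D)\le C\beta^2$, inequality \eqref{local} gives $-L(0,\beta)\le C\beta^2$.

\step{Step 2: A Harnack inequality for $G$.} From now on $\theta<0$. Write $V(x)=G(x,x)$, and let $I$ be the infimum in the statement. Let $c_0$ be a small constant and put $w=(c_0\varrho(z))^{d_w}$. The parabolic Harnack inequality \cite[Theorem 3.1]{BGK} gives
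\[
p_s(z,z)\le Cp_{s+w}(z,y)\qquad\text{for }s\ge w,\ y\in B(z,c_0\varrho(z)).
\]
By \eqref{hk} and \eqref{lle}, the integrals of $s^{2\alpha-1}p_s(z,z)$ over $(0,w)$ and over $(w,2w)$ are both of order $w^{-\theta}$. It follows that $G(z,y)\ge cV(z)$. Exchange $y$ and $z$, and use $G(y,z)^2\le V(y)V(z)$. After decreasing $c_0$, we obtain
\begin{equation}\label{GH}
G(z,y)\ge cV(z),\qquad V(y)\le CV(z),\qquad y\in B(z,c_0\varrho(z)).
\end{equation}
We also obtained $V(z)\ge c\varrho(z)^{|\theta|d_w}$, so $I\to\infty$ as $\beta\to\infty$. By \eqref{R} and dominated convergence, $V(z)\to0$ as $\varrho(z)\to0$. Thus $I=o(\beta^2)$.

\step{Step 3: The case $\theta<0$.} Take $D=B(z,c_0\varrho(z))$. By \eqref{GH}, $G\le CV(z)$ on $D\times D$. So \eqref{L2a} holds for $Z^D$ with $V(z)$ in place of $\ell(s)$. Now \eqref{local} gives
\[
-L(0,\beta)\le C\big(\varrho(z)^{-d_w}+\beta^2V(z)\big)
\]
for every $z\in U$. Hence $-L(0,\beta)\le CI$.

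Conversely, we check \eqref{crit} with $T=r^{d_w}=a/I$, where $a$ is a large constant. Let $A=B(z,k_0r)\cap\{P_T1\ge\eps\}$, which we may assume nonempty. By \eqref{R}, $\varrho\ge c_1r$ on $A$. For $a$ large this implies $\varrho^{-d_w}\le I/2$, and therefore $\beta^2V\ge I/2$ on $A$.

Cover $A$ by $N\le C$ balls $B(y_k,c_0c_1r)$ with $y_k\in A$, and set
\[
h=\frac1N\sum_{k=1}^NV(y_k)^{-1/2}\delta_{y_k}.
\]
Since $G$ is bounded and continuous, $h\in\cW$, and $\ip h{Qh}\le1$ by the triangle inequality. By \eqref{GH}, $\beta\sqrt T\,Qh\ge c\sqrt{TI}=c\sqrt a$ on $A$. Proposition~\ref{pr:block} gives $L(0,\beta)\le-I/a$. As $I\to\infty$, the term $\lambda_1$ is negligible.
\end{proof}

\section{Examples and unbounded spaces}\label{sec:ex}

\subsection{Intervals, metric graphs and the Sierpi\'nski gasket}

Assume (D), $d_h<d_w$, and that $\partial U$ is finite. By \eqref{exit}, $\ip1{1-P_t1}\le Ct^\gamma$. For $0<2\alpha<\gamma$ we deduce that
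\[
\|(-\Delta)^\alpha1\|_{L^2}^2=c_\alpha\int_0^\infty t^{-2\alpha-1}\ip1{1-P_t1}\,dt<\infty .
\]
Thus the condition in Theorem~\ref{th:main}(iii) holds whenever $\theta>0$.

On $U=(0,1)$ with Dirichlet conditions and $\alpha>1/4$, we have $G(x,x)=2\sum_j(j\pi)^{-4\alpha}\sin^2(j\pi x)$. This is of order $\varrho^{4\alpha-1}$, $\varrho^2\ln(1/\varrho)$ or $\varrho^2$ according as $\alpha<3/4$, $\alpha=3/4$ or $\alpha>3/4$. As $\beta\to\infty$, Theorems~\ref{th:main} and~\ref{th:bdry} give the almost sure exponent:
\[
-L(0,\beta)\asymp\begin{cases}\beta^{4/(1+4\alpha)},&0\le\alpha<3/4,\\ \beta\sqrt{\ln\beta},&\alpha=3/4,\\ \beta,&\alpha>3/4.\end{cases}
\]
With Neumann conditions the order is the same for $\alpha<1/4$. However, it is $\beta^2\ln\beta$ for $\alpha=1/4$, and $\beta^2$ for $\alpha>1/4$.

Finally, let $U$ be the Sierpi\'nski gasket without its three corners, with white noise and Dirichlet conditions. A first level cell $D$ is a copy of $U$, with measure divided by $3$ and time divided by $5$. By \eqref{chaos}, the model on $D$ with parameter $\sqrt{5/3}\,\beta$ at time $t$ has the law of the model on $U$ with parameter $\beta$ at time $5t$. Monotonicity in the domain gives $L(p,\sqrt{5/3}\,\beta)\ge5L(p,\beta)$. Together with Theorem~\ref{th:main}, this shows that
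\[
\lim_{n\to\infty}5^{-n}L\big(p,(5/3)^{n/2}\beta\big)
\]
exists for every real $p$, is finite, and has the sign of $p-1$.

\subsection{Unbounded spaces}\label{sec:unb}

\begin{proof}[Proof of Theorem~\ref{th:unb}]
Here $P_t1=1$ and $G_t\le Ct^{-\theta}$ for all $t>0$. By \cite{BCCK}, the solution is given by its chaos expansion, and the theorem holds for $p\ge2$.

The proofs of Lemma~\ref{le:FK}, Proposition~\ref{pr:convex}, \eqref{test} and \eqref{flow} do not use the boundedness of $U$. The same is true of the proof of \eqref{half} and of the choice $h=\ip g{Q_Tg}^{-1/2}Q^{-1}Q_Tg$ in Corollary~\ref{co:quench}, and these are now valid for every $T>0$. Hence \eqref{half} holds with $T=a\beta^{-2/(1-\theta)}$ for all $\beta>0$. By \eqref{flow} and Jensen's inequality, $\|Z_{0,t}1(x)\|_{1/2}$ is nonincreasing in $t$.

Set $\varphi_t(p)=t^{-1}\ln\|u(t,x)\|_p$. We obtain
\[
\limsup_{t\to\infty}\varphi_t(0)\le-c\beta^{2/(1-\theta)},\qquad\lim_{t\to\infty}\varphi_t(1)=0,\qquad\limsup_{t\to\infty}\varphi_t(2)\le C\beta^{2/(1-\theta)},
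\]
where the middle limit follows from the lower heat kernel bound. Since $\varphi_t$ is convex, for $0\le p\le2$ with $p\ne1$ we have
\[
\varphi_t(1)-\varphi_t(0)\le\frac{\varphi_t(p)-\varphi_t(1)}{p-1}\le\varphi_t(2)-\varphi_t(1).
\]
Letting $t\to\infty$ completes the proof.
\end{proof}

\end{document}
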